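\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title[Random attractors without stationary solutions]{Random attractors for degenerate SPDE without stationary solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
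\keywords{stochastic partial differential equations, monotone operators, stochastic flows, random attractors, time reversal}
\subjclass[2020]{37L55, 60H15}

\begin{document}

\begin{abstract}
We give a short proof of Gess's theorem on random attractors for degenerate monotone stochastic partial differential equations (SPDE) with trace-class additive noise and real linear multiplicative noise. The known proof subtracts a strictly stationary solution of a strongly monotone SPDE. We subtract the solution of a single initial value problem, started at time zero and run into the past with the time-reversed noise. Its growth is controlled by one application of It\^o's formula, and stationarity of the attractor follows from uniqueness. The argument also removes the hypothesis that a strongly monotone operator exists, and it gives the optimal dissipativity constant for drifts of linear growth.
\end{abstract}

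\maketitle

\section{Introduction}

This paper concerns random attractors for the equation
\begin{equation}\label{eqn:SPDE}
  dX_t=A(t,X_t)\,dt+dW_t+\mu X_t\circ d\beta_t
\end{equation}
in a Gelfand triple $V\subseteq H\subseteq V^*$ with compact embeddings. The drift is monotone and coercive of order $\alpha\ge2$, $W$ is a Wiener process in $H$, and $\beta$ is an independent real Brownian motion. For $\mu=0$ and spatially smoother noise, attractors were obtained in \cite{BGLR11,GLR11}. Gess \cite[Theorem 3.6]{G13} proved their existence for \eqref{eqn:SPDE}, and our purpose is to give a simpler proof of his theorem.

The difficulty is that $W$ need not take values in $V$, so that it cannot be subtracted from $X$ inside the drift. Gess's idea, which we keep, is to subtract the solution $u$ of an auxiliary monotone SPDE with the same noise. In \cite{G13} the process $u$ is strictly stationary, and most of the work goes into its construction. It is obtained as a pullback limit, by means of strong monotonicity and a comparison lemma. The limit is identified by the monotonicity trick and then perfected. Its growth is derived from moment bounds, Birkhoff's theorem and the dichotomy of linear growth (cf.\ \cite[Proposition 2.12, Theorems 3.2 and 3.3, Lemmas 5.1 and 5.2]{G13}). The later extension to locally monotone drifts and additive L\'evy noise by Gess, Liu and Schenke \cite{GLS20} follows the same route, and we know of no proof that avoids it.

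All of these steps can be omitted. With $\rho_t=e^{-\mu\beta_t}$ and $N_t=\int_0^t\rho_r\,dW_r$, equation \eqref{eqn:SPDE} reads $d(\rho X)=\rho A(t,X)\,dt+dN$. To solve and estimate it for a fixed $\omega$, it is enough to have some decomposition
\begin{equation}\label{eqn:intro}
  N_t=u_t+\int_0^tg_r\,dr,\qquad u\in L^\alpha_{loc}(\R;V),\quad g\in L^{\alpha/(\alpha-1)}_{loc}(\R;V^*),
\end{equation}
of subexponential growth as $t\to-\infty$. Neither the flow nor its tempered attractor depends on the decomposition, so $u$ need not be stationary or adapted. Moreover, the estimates involve only the norm of $g$, so its sign is irrelevant. We may therefore start the auxiliary equation at $u_0=0$ and solve it \emph{towards the past}, with a drift that is dissipative in that direction. This is an ordinary initial value problem for the reversed noise. No limit in the initial time is taken, so strong monotonicity is not needed and the duality map of $V$ can serve as the drift.

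Once \eqref{eqn:intro} is available, the proof runs as it does for $V$-valued noise. We give it in full, but its ingredients are known. The energy estimate and the derivation of the cocycle property from uniqueness follow \cite{GLR11}. That coercivity and a compact embedding make the flow compact goes back to \cite{CCD99}, and to \cite{G13s} for SPDE. The passage from an absorbing family to an attractor is the argument of \cite{CF94,CDF97,FS96}. Besides basic martingale theory, the proof uses three classical results: the Krylov--Rozovskii theorem (also used in \cite{G13}), the properties of duality maps, and the Borel graph theorem. It uses no result of \cite{G13,G13s,GLR11,GLS20}.

Section \ref{sec:flows} fixes the terminology and Section \ref{sec:main} contains the statements. The examples in Section \ref{sec:ex} concern the hypotheses. The proofs are in Section \ref{sec:proofs}, and the three quoted results are stated in Appendix \ref{app}.

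\section{Stochastic Flows and Random Attractors}\label{sec:flows}

We use the notions of \cite{G13}; see also \cite{A98,CDF97,CF94}. Let $(H,|\cdot|)$ be a separable Hilbert space and $(\Omega,\mcF,\PP,\{\theta_t\}_{t\in\R})$ a metric dynamical system. For nonempty $B,B'\subseteq H$ put $|B|=\sup_{x\in B}|x|$ and $d(B,B')=\sup_{x\in B}\inf_{y\in B'}|x-y|$.

\begin{definition}
Maps $S(t,s;\omega):H\to H$, $s\le t$, form a \emph{stochastic flow} if $S(s,s;\omega)=\mathrm{id}$ and $S(t,r;\omega)S(r,s;\omega)=S(t,s;\omega)$ for $s\le r\le t$ and all $\omega$. The flow is
\begin{enumerate}
\item[(i)] \emph{continuous} if each $S(t,s;\omega)$ is continuous;
\item[(ii)] \emph{compact} if each $S(t,s;\omega)$ with $s<t$ maps bounded sets to precompact sets;
\item[(iii)] \emph{measurable} if each map $\omega\mapsto S(t,s;\omega)x$ is measurable;
\item[(iv)] a \emph{cocycle} if $S(t+h,s+h;\omega)=S(t,s;\theta_h\omega)$ for all $s\le t$, $h$ and $\omega$.
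\end{enumerate}
\end{definition}

\begin{definition}
A function $\psi:\R\to[0,\infty)$ is \emph{tempered} if $e^{\eta s}\psi_s\to0$ as $s\to-\infty$ for all $\eta>0$. It is \emph{exponentially integrable} if $\int_{-\infty}^te^{\eta r}\psi_r\,dr<\infty$ for all $\eta>0$ and $t\in\R$.
\end{definition}

Multiplication by a continuous tempered function preserves exponential integrability. A family of nonempty sets $D(t)\subseteq H$ is tempered if $t\mapsto|D(t)|$ is. We write $\mcD$ for the system of families $\{D(t,\omega)\}$ that are tempered for each $\omega$, and $\mcD^b\subseteq\mcD$ for the constant bounded ones. A family of closed sets is \emph{measurable} if all maps $\omega\mapsto d(x,D(t,\omega))$ are measurable, and \emph{strictly stationary} if $D(t,\omega)=D(0,\theta_t\omega)$ for all $t$ and $\omega$.

\begin{definition}\label{def:ra}
A family $\{\mcA(t,\omega)\}$ is a \emph{random $\mcD$-attractor} for $S$ if, for all $\omega$ outside a null set and all $t\in\R$,
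\begin{enumerate}
\item[(i)] $\mcA(t,\omega)$ is compact and nonempty;
\item[(ii)] $S(t,s;\omega)\mcA(s,\omega)=\mcA(t,\omega)$ for $s\le t$;
\item[(iii)] $d(S(t,s;\omega)D(s,\omega),\mcA(t,\omega))\to0$ as $s\to-\infty$, for every $D\in\mcD$.
\end{enumerate}
Random $\mcD^b$-attractors are defined in the same way, so every random $\mcD$-attractor is one.
\end{definition}

\section{Setup and Main Results}\label{sec:main}

Let $(V,\|\cdot\|)$ be a reflexive Banach space, densely embedded in $H$ with $|v|^2\le\lambda\|v\|^2$. The norm of $V^*$ is $\|\cdot\|_*$, and the duality $\la\cdot,\cdot\ra$ extends the inner product of $H$. By reflexivity, $V^*$ and $V$ are separable and closed balls of $V$ are closed in $H$. Thus Borel subsets of $V$ are Borel in $H$. We set $\|x\|=\infty$ for $x\in H\setminus V$. Fix $\mu\in\R$ and $\alpha\ge2$, and let $\alpha'=\alpha/(\alpha-1)$.

Let $\Omega$ be the Polish space of paths $\omega=(W,\beta)\in C(\R;H\times\R)$ vanishing at $0$, with its uncompleted Borel $\sigma$-algebra $\mcF$ and the shifts $\theta_h\omega=\omega(\cdot+h)-\omega(h)$. Under $\PP$, $W$ is a two-sided Wiener process with trace-class covariance $Q$, and $\beta$ is an independent two-sided Brownian motion.

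The drift $A:\R\times V\times\Omega\to V^*$ is Borel in $(t,v)$ for each $\omega$. Suppressing $\omega$, we require for all $t$, $\omega$ and $v,v_1,v_2\in V$:
\begin{enumerate}
\item[$(A1)$] $a\mapsto\la A(t,v_1+av_2),v\ra$ is continuous on $\R$;
\item[$(A2)$] $2\la A(t,v_1)-A(t,v_2),v_1-v_2\ra\le C(t)|v_1-v_2|^2$;
\item[$(A3)$] $2\la A(t,v),v\ra\le C_0(t)|v|^2-c(t)\|v\|^\alpha+f(t)$;
\item[$(A4)$] $\|A(t,v)\|_*^{\alpha'}\le C(t)\|v\|^\alpha+f(t)$.
\end{enumerate}
Here $c>0$ and $C,C_0,f\ge0$ may depend on $\omega$ in any way. For each $\omega$, $f$ is locally integrable in $t$, and $C$, $C_0$, $1/c$ are locally bounded (cf.\ Remark \ref{rmk:compare}). We call $A$ \emph{measurable} if it is $\mcB(\R)\otimes\mcB(V)\otimes\mcF$-measurable, and \emph{strictly stationary} if $A(t,v;\omega)=A(0,v;\theta_t\omega)$ identically.

\subsection{Splitting of the noise}

\begin{definition}
A \emph{splitting} of a path $N\in C(\R;H)$ is a pair
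\[
  u\in C(\R;H)\cap L^\alpha_{loc}(\R;V),\qquad g\in L^{\alpha'}_{loc}(\R;V^*)
\]
such that $N_t-N_s=u_t-u_s+\int_s^tg_r\,dr$ for all $s\le t$. It is \emph{tempered} if $|u|$ is tempered and $\|u\|^\alpha+\|g\|_*^{\alpha'}$ is exponentially integrable.
\end{definition}

For $t\in\R$ let $I_t=\int_0^te^{-\mu\beta_r}\,dW_r$, taken with continuous paths. Given $\beta$ this is a Wiener integral, so its forward, backward and Stratonovich interpretations agree. The following theorem is the only probabilistic step.

\begin{theorem}\label{thm:split}
There are Borel maps $\rho:\Omega\to C(\R;(0,\infty))$ and $N:\Omega\to C(\R;H)$, almost surely equal to $e^{-\mu\beta}$ and $I$, such that for every $\omega\in\Omega$:
\begin{enumerate}
\item[(i)] $\rho(\omega)$ and $1/\rho(\omega)$ are tempered, and $N(\omega)$ has a tempered splitting;
\item[(ii)] for all $t,h\in\R$,
\begin{equation}\label{eqn:shift}
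  \rho_t(\theta_h\omega)=\frac{\rho_{t+h}(\omega)}{\rho_h(\omega)},\qquad
  N_t(\theta_h\omega)=\frac{N_{t+h}(\omega)-N_h(\omega)}{\rho_h(\omega)}.
\end{equation}
\end{enumerate}
\end{theorem}

\subsection{Generation of stochastic flows}

For fixed $\omega$, $s$ and $x\in H$, we read \eqref{eqn:SPDE} as the equation
\begin{equation}\label{eqn:P}
  \rho_tX_t=\rho_sx+\int_s^t\rho_rA(r,X_r)\,dr+N_t-N_s,\qquad t\ge s,
\end{equation}
for a path $X\in C([s,\infty);H)\cap L^\alpha_{loc}([s,\infty);V)$. No splitting appears in it.

\begin{theorem}\label{thm:gen}
Assume $(A1)$--$(A4)$. Then \eqref{eqn:P} has a unique solution $X_t=:S(t,s;\omega)x$ for all $\omega,s,x$, and
\begin{enumerate}
\item[(i)] $S$ is a continuous stochastic flow;
\item[(ii)] $S$ is measurable if $A$ is measurable;
\item[(iii)] $S$ is a cocycle if $A$ is strictly stationary.
\end{enumerate}
\end{theorem}

\subsection{Existence of a random attractor}

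The last hypothesis is
\begin{enumerate}
\item[$(A5)$] $V$ is compactly embedded in $H$.
\end{enumerate}

\begin{theorem}[Existence of a random attractor]\label{thm:main}
Assume $(A1)$--$(A5)$. Then
\begin{enumerate}
\item[(i)] the flow $S$ is compact.
\end{enumerate}
Suppose also that, for each $\omega$, the coefficients $c,C,C_0$ do not depend on $t$, that $f$ is exponentially integrable, and that $C_0<c/\lambda$ if $\alpha=2$. Then
\begin{enumerate}
\item[(ii)] $S$ has a random $\mcD$-attractor. More precisely, exactly one $\mcA\in\mcD$ has the properties of Definition \ref{def:ra} for every $\omega$;
\item[(iii)] $\mcA$ is measurable if $A$ is measurable;
\item[(iv)] $\mcA$ is strictly stationary if $A$ is strictly stationary.
\end{enumerate}
In particular, if $A$ has both properties, then $\mcA$ is a measurable, strictly stationary random $\mcD^b$-attractor.
\end{theorem}

\begin{remark}\label{rmk:same}
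(a) If $A$ is progressively measurable, then $S(\cdot,s;\cdot)x$ is adapted to the completed filtration of the noise and solves \eqref{eqn:SPDE} in the Stratonovich sense.

(b) The flow $\tilde S$ defined in \cite{G13} agrees with $S$ outside a null set that does not depend on $t,s,x$. Hence $\mcA$ is a random $\mcD$-attractor for $\tilde S$ too. Our proof of (i) applies to $\tilde S$ for every $\omega$.
\end{remark}

\begin{remark}\label{rmk:compare}
Theorem \ref{thm:main} contains \cite[Theorem 3.6]{G13}, which has three further hypotheses. It requires $C_0<c/(4\lambda)$ for $\alpha=2$, measurability of $c$ and $C_0$ in (iii), and the following condition $(V)$: there is an $M:V\to V^*$ satisfying $(A1)$--$(A4)$ and, for some $\gamma>0$,
\begin{equation}\label{eqn:V}
  2\la M(v_1)-M(v_2),v_1-v_2\ra\le-\gamma\|v_1-v_2\|^\alpha .
\end{equation}

We have made explicit two assumptions that are used tacitly in \cite{G13}; see Example \ref{ex:conv}. First, measurability of the attractor in the stationary case presupposes measurability of $A$. Second, the coefficients are described there as right-continuous in $t$, while the construction of the flow uses the local bounds stated above. These bounds matter only for the existence of the flow. Indeed, right-continuity supplies them on $[s,s+\delta]$ for small $\delta$, and compactness of $S(s+\delta,s;\omega)$ passes to later times by continuity.
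\end{remark}

\section{Examples}\label{sec:ex}

Applications to porous media, $p$-Laplace and reaction diffusion equations can be found in \cite[Section 4]{G13}. The examples below are not used in the proofs.

\begin{example}[A triple without $(V)$]
Let $\mathcal O\subseteq\R^d$ be open and bounded, $p>2$, $H=L^2(\mathcal O)$ and $V=W^{1,p}_0(\mathcal O)$ with $\|v\|=\|\nabla v\|_{L^p}$. The derivative of $-\frac12\|v\|^2$ is
\[
  A(v)=\|v\|^{2-p}\operatorname{div}(|\nabla v|^{p-2}\nabla v),\qquad A(0)=0.
\]
It satisfies $(A1)$--$(A4)$ with $\alpha=2$, $c=2$ and $C_0=f=0$, so Theorem \ref{thm:main} applies. Suppose that $M$ were as in $(V)$. Take unit vectors $e_1,\dots,e_n\in V$ with disjoint supports and independent symmetric signs $\ve_i$, and let $v=\sum\ve_ie_i$. Then $\|v\|=n^{1/p}$. Averaging \eqref{eqn:V} for the pair $v$, $v-2\ve_ie_i$ gives $-\E\la M(v),\ve_ie_i\ra\ge\gamma/2$. Summing over $i$ and using $(A4)$, we get $\gamma n/2\le-\E\la M(v),v\ra=O(n^{2/p})$, which is false for large $n$.
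\end{example}

\begin{example}[The hypotheses]\label{ex:conv}
Let $V=H=\R$, $\lambda=1$, $\alpha=2$, $Q=0$ and $\mu=0$.

(a) The drift $A=0$ satisfies $(A3)$ with $C_0=c/\lambda$ and has no attractor. So the constant in Theorem \ref{thm:main} is optimal.

(b) Let $A(t,v)=v/(1-t)$ for $t<1$ and $A(t,v)=0$ for $t\ge1$. Then $(A1)$--$(A4)$ hold with right-continuous coefficients, but solutions blow up at $t=1$.

(c) Choose $\phi:\Omega\to\mathbb C$, orbit by orbit, such that $\phi(\theta_t\omega)=e^{it}\phi(\omega)$, with $\phi=0$ on the null set of periodic orbits and $|\phi|=1$ elsewhere. The drift $A(t,v;\omega)=-v+\operatorname{Re}((1+i)\phi(\theta_t\omega))$ is strictly stationary. Its flow contracts distances by the factor $e^{-(t-s)}$, so a measurable, strictly stationary attractor would almost surely be the single point $\operatorname{Re}\phi(\theta_t\omega)$. Then $\phi$ would be a $\PP$-measurable nonconstant eigenfunction of the Wiener shift. This is impossible, since the shift is mixing.
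\end{example}

\section{Proofs}\label{sec:proofs}

\subsection{Splitting of the noise (Theorem \ref{thm:split})}

The statement is unaffected by passing to an equivalent norm on $V$. In this subsection we use the norm and the duality map $J$ of Theorem \ref{thm:J}.

\begin{proof}[Proof of Theorem \ref{thm:split}]
\emph{Step 1: Almost surely, $I$ has a splitting.} For either sign, let $w_\tau=W_{\pm\tau}$ and $b_\tau=e^{-\mu\beta_{\pm\tau}}$, $\tau\ge0$. Then $w$ is a $Q$-Wiener process for the augmented filtration generated by $w$ and the whole path $\beta$, and $\int_0^\tau b_r\,dw_r=I_{\pm\tau}$. Theorem \ref{thm:KR} provides a solution of
\[
  v^\pm_\tau=-\int_0^\tau J(v^\pm_r)\,dr+I_{\pm\tau},\qquad\tau\ge0 .
\]
Put $u_{\pm\tau}=v^\pm_\tau$ and $g_t=\sgn(t)J(u_t)$. Then $I_t=u_t+\int_0^tg_r\,dr$ for all $t\in\R$, and $\|g\|_*^{\alpha'}=\|u\|^\alpha$.

\emph{Step 2: Almost surely, this splitting is tempered.} Since $\beta_t/t\to0$ as $t\to-\infty$, all powers of $e^{\mu\beta}$ are almost surely tempered. Take the minus sign, write $v=v^-$ and let $\eta>0$. By It\^o's formula,
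\begin{equation}\label{eqn:ito}
  e^{-\eta\tau}|v_\tau|^2+2\int_0^\tau e^{-\eta r}\|v_r\|^\alpha dr\le L+m_\tau,
  \qquad L:=\tr Q\int_0^\infty e^{-\eta r}b_r^2\,dr,
\end{equation}
where $m$ is a continuous local martingale with $m_0=0$. The variable $L$ is almost surely finite and, being a function of $\beta$, measurable at time $0$. For each $k\in\N$, the process $1_{\{L\le k\}}(L+m)$ is thus a nonnegative local martingale with bounded initial value. It is a supermartingale, so its paths are almost surely bounded. Hence the left side of \eqref{eqn:ito} is almost surely bounded in $\tau$. Taking $\eta=1,\frac12,\frac13,\dots$ proves the claim.

\emph{Step 3: Choice of the null set.} Let $\rho^n_t=n\int_{t-1/n}^te^{-\mu\beta_r}dr$ and
\[
  I^n_t=\int_0^t\rho^n_r\,dW_r=\rho^n_tW_t-\int_0^t\dot\rho^n_rW_r\,dr .
\]
These Riemann--Stieltjes integrals are defined for all $\omega$, are continuous in $\omega$, and satisfy
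\begin{equation}\label{eqn:shift_n}
  I^n_t(\theta_h\omega)=e^{\mu\beta_h(\omega)}\big(I^n_{t+h}(\omega)-I^n_h(\omega)\big).
\end{equation}
Doob's inequality on both half-lines and dominated convergence give
\[
  \E\sup_{|t|\le T}|I^n_t-I_t|^2\le4\tr Q\;\E\int_{-T}^T|\rho^n_r-e^{-\mu\beta_r}|^2dr\to0 .
\]
Fix a subsequence along which $I^n\to I$ locally uniformly, almost surely. Call $\omega$ \emph{good} if $e^{\pm\mu\beta(\omega)}$ are tempered and $I^n(\omega)$ converges locally uniformly, along this subsequence, to a path that has a tempered splitting $(u,g)$. In that case $\theta_h\omega$ is good by \eqref{eqn:shift_n}, with the splitting $e^{\mu\beta_h}(u_{\cdot+h},g_{\cdot+h})$.

By Steps 1 and 2, some $\Omega_1\in\mcF$ of full measure consists of good points. Following a standard device (cf.\ \cite[Section 1.3]{A98}), let
\[
  \Omega_0=\{\omega:\ \theta_h\omega\in\Omega_1\text{ for Lebesgue-almost all }h\}.
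\]
This set is shift invariant, and by Fubini's theorem it is Borel and has full measure. Its points are shifts of good points, hence good. On $\Omega_0$ let $\rho=e^{-\mu\beta}$ and let $N$ be the limit above. Off $\Omega_0$ let $\rho\equiv1$ and $N\equiv0$. Then (i) and (ii) hold for every $\omega$.
\end{proof}

\subsection{Generation of stochastic flows (Theorem \ref{thm:gen})}

Fix $\omega$ and a splitting $(u,g)$ of $N(\omega)$. The substitution $Z=\rho X-u$ turns \eqref{eqn:P} into
\begin{equation}\label{eqn:Z}
  Z_t=\rho_sx-u_s+\int_s^tF(r,Z_r)\,dr,\qquad
  F(t,z):=\rho_tA\Big(t,\frac{z+u_t}{\rho_t}\Big)+g_t,
\end{equation}
in the same class of paths. Define also
\[
  \psi_t=\rho_t^2\big(1+f(t)+\|u_t/\rho_t\|^\alpha+\|g_t/\rho_t\|_*^{\alpha'}\big).
\]
In $F$ and $\psi$ we use a Borel version of $g$, and we replace $u_t$ by $0$ on the null set of times where $u_t\notin V$. Then $F$ is Borel and $\psi$ is locally integrable. The next estimate gives existence, compactness and absorption.

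\begin{lemma}\label{lem:energy}
Suppose that $c,C,C_0$ are constant on a time interval, and let $0<\ve<c$. There is $K=K(\ve,c,C,C_0,\alpha,\lambda)$ such that, for $t$ in this interval and $z\in V$,
\[
  2\la F(t,z),z\ra\le\rho_t^2\big((C_0+\ve)|y|^2-(c-\ve)\|y\|^\alpha\big)+K\psi_t,
  \qquad y:=z/\rho_t .
\]
\end{lemma}

\begin{proof}
Let $U=u_t/\rho_t$, $G=g_t/\rho_t$ and $v=y+U$. For $0<\delta<1$ with $\delta C<c$, Young's inequality, $(A3)$ and $(A4)$ give
\begin{align*}
  2\rho_t^{-2}\la F(t,z),z\ra
  &=2\la A(t,v),v\ra-2\la A(t,v),U\ra+2\la G,y\ra\\
  &\le C_0|v|^2-(c-\delta C)\|v\|^\alpha+\delta\|y\|^\alpha+2f(t)+K_\delta\big(\|U\|^\alpha+\|G\|_*^{\alpha'}\big).
\end{align*}
Since $|U|^2\le\lambda(1+\|U\|^\alpha)$, we have, after enlarging $K_\delta$,
\[
  |v|^2\le(1+\delta)|y|^2+K_\delta(1+\|U\|^\alpha),\qquad
  \|v\|^\alpha\ge(1-\delta)\|y\|^\alpha-K_\delta\|U\|^\alpha .
\]
Insert these bounds and take $\delta$ small.
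\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
(i): On a bounded interval $[s,T]$ we may take $c,C,C_0$ constant, and $\rho$, $1/\rho$ are bounded. The operator $F$ inherits $(A1)$ and $(A2)$ from $A$. By Lemma \ref{lem:energy} and $(A4)$, there are $c_1,K>0$ with
\begin{equation}\label{eqn:local}
  2\la F(t,z),z\ra\le K|z|^2-c_1\|z\|^\alpha+K\psi_t,\qquad
  \|F(t,z)\|_*^{\alpha'}\le K\|z\|^\alpha+K\psi_t .
\end{equation}
So \eqref{eqn:Z} has a solution on $[s,T]$ by Theorem \ref{thm:KR} with $b=0$. For two solutions with any initial values, the chain rule \eqref{eqn:chain}, $(A2)$ and Gronwall's lemma give
\[
  |Z_t-\tilde Z_t|^2\le e^{C(t-s)}|Z_s-\tilde Z_s|^2 .
\]
This proves uniqueness on $[s,T]$, hence global existence and the flow property, and also continuity in $x$.

(ii): Fix $s<T$ and $x$. Let $\Gamma\subseteq\Omega\times C([s,T];H)$ be the graph of $\omega\mapsto S(\cdot,s;\omega)x$. By uniqueness, $(\omega,X)\in\Gamma$ if and only if $\int_s^T\|X_r\|^\alpha dr<\infty$ and \eqref{eqn:P} holds for rational $t\in[s,T]$ when tested against a countable dense subset of $V$. By Fubini's theorem, these are countably many Borel conditions on $(\omega,X)$. Theorem \ref{thm:graph} shows that the map is Borel.

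(iii): Let $X$ solve \eqref{eqn:P} for $\omega$, starting from $x$ at time $s+h$. Divide the equation by $\rho_h(\omega)$, and use \eqref{eqn:shift} and $A(r+h,v;\omega)=A(r,v;\theta_h\omega)$. This shows that $X_{\cdot+h}$ solves \eqref{eqn:P} for $\theta_h\omega$, starting from $x$ at time $s$. The claim follows by uniqueness.
\end{proof}

\subsection{Existence of random attractors (Theorem \ref{thm:main})}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In (i) and (ii) we fix $\omega$ and omit it from the notation.

(i): Let $s<t$, let $(x_n)$ be bounded in $H$, and let $Z^n$ be the corresponding solutions of \eqref{eqn:Z}. By \eqref{eqn:chain}, \eqref{eqn:local} and Gronwall's lemma, $\sup_n\int_s^t\|Z^n_r\|^\alpha dr<\infty$. Fatou's lemma yields an $r\in(s,t)$ with $\liminf_n\|Z^n_r\|<\infty$. By $(A5)$, a subsequence of $S(r,s)x_n=(Z^n_r+u_r)/\rho_r$ converges in $H$. Since $S(t,r)$ is continuous, the same subsequence of $S(t,s)x_n$ converges.

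(ii): \emph{Absorption.} Take the splitting to be tempered. All powers of $\rho$ are continuous and tempered, so $\psi$ is exponentially integrable. Choose $\kappa\in(0,c)$ such that
\[
  \sup_{y\in V}\big((C_0+2\kappa)|y|^2-(c-\kappa)\|y\|^\alpha\big)<\infty .
\]
For $\alpha>2$ any $\kappa\in(0,c)$ will do. For $\alpha=2$ any small $\kappa$ will do, because $C_0\lambda<c$. Lemma \ref{lem:energy} with $\ve=\kappa$, together with $\rho^2\le\psi$, gives a constant $K$ such that $2\la F(t,z),z\ra\le-\kappa|z|^2+K\psi_t$ for all $t$ and $z$. By \eqref{eqn:chain},
\begin{equation}\label{eqn:abs}
  |\rho_tS(t,s)x-u_t|^2\le e^{-\kappa(t-s)}|\rho_sx-u_s|^2+R_t,\qquad
  R_t:=K\int_{-\infty}^te^{-\kappa(t-r)}\psi_r\,dr .
\end{equation}
For $0<\eta\le\kappa$ we have $e^{\eta t}R_t\le K\int_{-\infty}^te^{\eta r}\psi_r\,dr\to0$ as $t\to-\infty$. So $R$ is tempered, and so is the family of closed balls
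\[
  B(t)=\{x\in H:\ |\rho_tx-u_t|^2\le1+R_t\}.
\]
Call a family of nonempty sets $D(s)$ \emph{admissible} if $|D(s)|\le e^{\kappa|s|/4}$ for all sufficiently negative $s$. Tempered families, including $B$, are admissible. Since $\rho$ and $|u|$ are tempered, \eqref{eqn:abs} shows that, for admissible $D$ and every $t$,
\begin{equation}\label{eqn:absorb}
  S(t,s)D(s)\subseteq B(t)\quad\text{for all sufficiently negative }s .
\end{equation}

\emph{Attraction.} Define
\[
  \mcA(t)=\bigcap_{r<t}\overline{S(t,r)B(r)} .
\]
By (i), this is an intersection of compact sets. Let $D$ be admissible, $s_n\to-\infty$ and $x_n\in D(s_n)$. By \eqref{eqn:absorb}, for each $r<t$ the points $S(t,s_n)x_n$ eventually lie in $S(t,r)B(r)$. Hence
\begin{equation}\label{eqn:subseq}
  \text{a subsequence of }S(t,s_n)x_n\text{ converges to a point of }\mcA(t).
\end{equation}
Thus $\mcA(t)$ is nonempty and compact, and it attracts every admissible family.

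\emph{Invariance.} By definition, each $y\in\mcA(t)$ can be written as $y=\lim_nS(t,-n)x_n$ with $x_n\in B(-n)$. Then $y\in B(t)$ by \eqref{eqn:absorb}, so $\mcA$ is tempered. For $t'\ge t$, the point $S(t',t)y=\lim_nS(t',-n)x_n$ lies in $\mcA(t')$ by \eqref{eqn:subseq}. For $s\le t$, a subsequence of $S(s,-n)x_n$ converges to some $y'\in\mcA(s)$, and $S(t,s)y'=y$. Therefore $S(t,s)\mcA(s)=\mcA(t)$ for all $s\le t$.

\emph{Uniqueness.} Let $\mcA'$ be another tempered, invariant family of nonempty compact sets that attracts $\mcA$. Then
\[
  d(\mcA'(t),\mcA(t))=d(S(t,s)\mcA'(s),\mcA(t))\to0\qquad(s\to-\infty),
\]
so $\mcA'(t)\subseteq\mcA(t)$. The reverse inclusion follows in the same way.

(iii): Fix $t$ and $y\in H$. For $k,n\in\N$ with $-n<t$, let
\[
  E_{k,n}(\omega)=S(t,-n;\omega)\{x\in H:\ |x|\le e^{n/k}\}.
\]
The distance $d(y,E_{k,n}(\omega))$ is an infimum over a countable dense subset of the ball, so it is measurable by Theorem \ref{thm:gen}. Now fix $\omega$ and $k\ge4/\kappa(\omega)$. The balls of radius $e^{|s|/k}$ form an admissible family, so $d(E_{k,n}(\omega),\mcA(t,\omega))\to0$ as $n\to\infty$. Also $\mcA(t,\omega)\subseteq E_{k,n}(\omega)$ for large $n$, because $\mcA$ is tempered and invariant. Hence
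\[
  d(y,\mcA(t,\omega))=\lim_{k\to\infty}\limsup_{n\to\infty}d(y,E_{k,n}(\omega))
\]
for every $\omega$, and the right side is measurable.

(iv): By the cocycle property, $t\mapsto\mcA(t+h,\omega)$ is a tempered family of compact sets which is invariant for $S(\cdot,\cdot;\theta_h\omega)$ and attracts all tempered families under this flow. By uniqueness, it equals $t\mapsto\mcA(t,\theta_h\omega)$.
\end{proof}

\subsection{Identification of the flow (Remark \ref{rmk:same})}

\begin{proof}[Proof of Remark \ref{rmk:same}]
(a): Let $\bar\mcF_T$ be generated by the null sets and the increments of the noise up to time $T$. After division by $\rho_s$, the conditions describing the graph $\Gamma$ in the proof of Theorem \ref{thm:gen} are $\bar\mcF_T\otimes\mcB(C([s,T];H))$-measurable. The projection onto $\Omega$ of any set in this product $\sigma$-algebra belongs to the complete $\sigma$-algebra $\bar\mcF_T$ \cite[Theorem III.23]{CV77}. So $S(T,s;\cdot)x$ is $\bar\mcF_T$-measurable. Now divide \eqref{eqn:P} by $\rho_s$, test it with $v\in V$ and multiply by $e^{\mu(\beta_t-\beta_s)}$. The Stratonovich product rule gives \eqref{eqn:SPDE}.

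(b): The flow in \cite{G13} is defined as $\tilde S(t,s)x=e^{\mu\zeta_t}(Y_t+\bar u_t)$, where
\[
  \dot Y=e^{-\mu\zeta}A\big(t,e^{\mu\zeta}(Y+\bar u)\big)+\mu\zeta(Y+\bar u)+\bar g .
\]
For every $\omega$, the path $\zeta$ is real and continuous, and $(\bar u,\bar g)$ has the regularity of a splitting. Almost surely, $d\zeta=-\zeta\,dt+d\beta$ and $d\bar u=-\bar g\,dt+e^{-\mu\zeta}dW$. Let $q_t=\exp(\mu\zeta_0-\mu\int_0^t\zeta_r\,dr)$ and
\[
  \tilde\rho=qe^{-\mu\zeta},\qquad\tilde u=q\bar u,\qquad\tilde g=q(\mu\zeta\bar u+\bar g),\qquad
  \tilde N_t=\tilde u_t-\tilde u_0+\int_0^t\tilde g_r\,dr .
\]
Then $\tilde\rho\tilde S-\tilde u=qY$ has derivative $\tilde\rho A(t,\tilde S)+\tilde g$. So for every $\omega$, $\tilde S$ solves \eqref{eqn:P} with $(\tilde\rho,\tilde N)$ in place of $(\rho,N)$. The proof of compactness used only that $\rho$ is positive and continuous and that $N$ has a splitting, so it applies to $\tilde S$. Almost surely $\tilde\rho=e^{-\mu\beta}$ and $d\tilde N=\tilde\rho\,dW$, that is, $(\tilde\rho,\tilde N)=(\rho,N)$. For such $\omega$, uniqueness gives $\tilde S=S$.
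\end{proof}

\appendix
\section{Monotone SPDE, duality maps and Borel graphs}\label{app}

\begin{theorem}[{\cite{KR79}; \cite[Theorems 4.2.4 and 4.2.5]{PR07}}]\label{thm:KR}
Let $F:[s,T]\times V\to V^*$ be Borel and satisfy $(A1)$--$(A4)$ with constants $c,C,C_0$ and $f\in L^1(s,T)$. Let $w$ be a $Q$-Wiener process in $H$ for a normal filtration, and let $b$ be a real, continuous, adapted process with $\E\int_s^Tb_r^2\,dr<\infty$. For each $x\in H$ there is a unique continuous, adapted, $H$-valued process $Y$ with $\E\int_s^T\|Y_r\|^\alpha dr<\infty$ and
\[
  Y_t=x+\int_s^tF(r,Y_r)\,dr+\int_s^tb_r\,dw_r,\qquad t\in[s,T].
\]
It satisfies It\^o's formula
\[
  |Y_t|^2=|x|^2+\int_s^t\big(2\la F(r,Y_r),Y_r\ra+b_r^2\tr Q\big)\,dr+2\int_s^tb_r\la Y_r,dw_r\ra .
\]
Moreover, if $Z\in C([s,T];H)\cap L^\alpha(s,T;V)$ and $Z_t=Z_s+\int_s^t\dot Z_r\,dr$ with $\dot Z\in L^{\alpha'}(s,T;V^*)$, then
\begin{equation}\label{eqn:chain}
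  |Z_t|^2=|Z_s|^2+2\int_s^t\la\dot Z_r,Z_r\ra\,dr .
\end{equation}
\end{theorem}

\begin{theorem}[{\cite{As67}; \cite[Section 1.1]{B10}}]\label{thm:J}
A reflexive Banach space $V$ has an equivalent norm whose dual norm is strictly convex. For such a norm and each $v\in V$, there is exactly one $J(v)\in V^*$ with
\[
  \la J(v),v\ra=\|v\|^\alpha,\qquad\|J(v)\|_*=\|v\|^{\alpha-1}.
\]
The map $J$ is monotone and norm-to-weak continuous.
\end{theorem}

Here $J(v)$ is $\|v\|^{\alpha-2}$ times the normalized duality map. Since $V^*$ is separable in our setting, $-J$ is Borel, and it satisfies $(A1)$--$(A4)$. Theorem \ref{thm:J} serves only to remove $(V)$. If $(V)$ is assumed, $-M$ can replace $J$ in the proof of Theorem \ref{thm:split}, up to constants in the estimates.

\begin{theorem}[{\cite[Theorem 14.12]{K95}}]\label{thm:graph}
A map between Polish spaces is Borel measurable if its graph is a Borel set.
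\end{theorem}

\end{document}
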